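\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,enumitem,tikz}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\lcr}{\operatorname{lcr}}

\title{The Cost of Ignoring Adjacent Crossings\\ in $k$-Plane Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Crossings between adjacent edges are often regarded as harmless. For $k$-plane drawings, a theorem of Hoffmann, Liu, Reddy, and T\'oth supports this view: such crossings can be removed at a cost per edge that depends only on $k$. We show that this fails when adjacent crossings are not counted in the first place. There are $n$-vertex graphs with a drawing in which every edge crosses at most two independent edges, although each of their drawings has an edge with $\Omega(\log n/\log\log n)$ crossings. We also prove a matching upper bound. For fixed $k$, if every edge has at most $k$ crossings with independent edges, and any two adjacent edges cross at most $k$ times, then the graph can be redrawn with $O(\log n/\log\log n)$ crossings per edge.
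\end{abstract}

\section{Introduction}

In a \emph{drawing} of a graph, vertices are distinct points in the plane, and edges are Jordan arcs whose interiors avoid the vertices. Two edges have finitely many common interior points, each of these is a proper crossing, and no three edges cross at one point. Two edges are \emph{adjacent} if they share an endpoint, and \emph{independent} otherwise. A drawing is \emph{simple} if independent edges cross at most once and adjacent edges do not cross. It is \emph{$k$-plane} if no edge has more than $k$ crossings. The \emph{local crossing number} $\lcr(G)$ is the least $k$ for which $G$ has a $k$-plane drawing. Our graphs have no loops or parallel edges.

Tutte~\cite{Tutte} took the view that crossings of adjacent edges are ``trivial, and easily got rid of.'' Hoffmann, Liu, Reddy, and T\'oth~\cite{HLRT} proved a local statement in this spirit: a graph with a $k$-plane drawing has a simple drawing with $O(k^{3/2}3^k)$ crossings per edge. Their hypothesis, however, bounds the adjacent crossings as well. If these crossings are trivial, one would expect that they need not be counted.

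Call a drawing \emph{weakly $k$-plane} if every edge has at most $k$ crossings with independent edges. An edge in such a drawing may cross any number of adjacent edges. We ask how large the local crossing number of the underlying graph can be. For drawings in which each pair of edges crosses a bounded number of times, we determine the order of magnitude.

\begin{theorem}\label{thm:upper}
Let $k\ge1$ and $\Delta\ge16$, and let $G$ have maximum degree at most $\Delta$. Suppose that $G$ has a weakly $k$-plane drawing in which any two adjacent edges cross at most $k$ times. Then
\[
\lcr(G)\le (k+1)^{O(1)}\,\frac{\log\Delta}{\log\log\Delta}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For all integers $a\ge r\ge1$, there is a graph $G$ with at most $a\cdot r^{2r}2^{O(r)}$ vertices that has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $G$ has a weakly $2$-plane drawing in which any two edges cross at most once.
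\item In every drawing of $G$, some edge crosses more than $r$ independent edges, or more than $a$ edges altogether.
\end{enumerate}
\end{theorem}

Taking $a=r$ and adding isolated vertices gives the tight bound.

\begin{corollary}\label{cor:tight}
Fix $k\ge2$. Consider the $n$-vertex graphs that have a weakly $k$-plane drawing in which any two adjacent edges cross at most $k$ times. The largest local crossing number of such a graph is $\Theta(\log n/\log\log n)$.
\end{corollary}

In particular, no function of $k$ bounds the local crossing number of graphs with a weakly $k$-plane drawing. The theorem of~\cite{HLRT} therefore does not extend to these drawings, even if the output is not required to be simple. Fixing $r$ and letting $a$ grow shows more: in a weakly $r$-plane drawing of our graphs, some edge must cross a positive fraction of all edges.

Our results do not improve the bound of~\cite{HLRT} for $k$-plane drawings. They also do not settle the version of Tutte's claim for the total number of crossings. The appendix lists the local cases that remain open.

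\paragraph{Related Work.}
Pach et al.~\cite{PRTT} showed that for $k\le3$ a $k$-plane drawing can be made simple without increasing $k$. Schaefer~\cite{Survey} showed that this fails for $k=4$, and raised the question answered in~\cite{HLRT}. Fox, Pach, and Suk~\cite{FPS} considered a different way of counting less. They proved that $\lcr(G)\le k^3+O(k^2)$ if every edge crosses at most $k$ other edges, each arbitrarily often. Thus repeated crossings can be ignored at a bounded cost. By Theorem~\ref{thm:lower}, adjacent crossings cannot. Hlin\v{e}n\'y and K\"odm\"on~\cite{HK} found an unbounded gap between simple and general drawings of min-$k$-planar graphs.

Pach and T\'oth~\cite{PT} introduced variants of the crossing number in which adjacent crossings are forbidden, counted, or ignored. The Hanani--Tutte theorem~\cite{Hanani,Tutte} implies that ignoring them does not affect planarity. Fulek et al.~\cite{FPSS} showed that it can lower the odd crossing number. For complete graphs, Schaefer and \v{S}tefankovi\v{c}~\cite{SS} recently showed that it does not. As far as we know, it is open whether ignoring adjacent crossings can lower the ordinary crossing number in the plane.

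Rerouting an edge along other edges of the initial drawing is the method of~\cite{PRTT,HLRT}, and we use it too. Protecting a connection by many parallel paths of length two is a standard device; see, for example,~\cite{GB}.

\section{Preliminaries}

\paragraph{Orientation.}
The first lemma is a consequence of the Hanani--Tutte theorem. Its proof is in the appendix.

\begin{lemma}\label{lem:order}
If $G$ has a weakly $k$-plane drawing, then its vertices can be ordered so that each has at most $d:=6(k+1)$ later neighbors.
\end{lemma}

Given this order, we call the earlier endpoint of an edge its \emph{tail} and the later one its \emph{head}. Every vertex is the tail of at most $d$ edges.

\paragraph{Star systems.}
We will cut every edge into two arcs. A \emph{$K$-star system} is a finite family of Jordan arcs that cross as the edges of a drawing do. Each arc starts at a vertex of $G$, its \emph{center}, and ends at a point of its own, its \emph{terminal}. It passes through no other vertex or terminal. We require that
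\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item every arc has at most $K$ crossings with arcs that have other centers;
\item any two arcs with the same center cross at most $K$ times.
\end{enumerate}

\paragraph{Bridges and blocks.}
A crossing between arcs with different centers is a \emph{gate}. At each gate, we mark a tiny open piece of each of the two arcs. These two pieces are \emph{bridges}, and they cross each other. Delete all bridges from the union of the arcs. The connected components that remain are the \emph{blocks}.

All arcs that meet a block have the same center. The block that contains a center is its \emph{root block}. The \emph{size} $|B|$ of a block $B$ is the number of arcs that meet it. By (S1), an arc has at most $K$ bridges and meets at most $K+1$ blocks.

We regard each block as a plane graph. Its \emph{nodes} are the centers, terminals, crossings, and ends of bridges that it contains. Its edges are called \emph{segments}.

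\paragraph{Lanes.}
To draw curves along blocks and bridges, we thicken every node to a small disk, and every segment and bridge to a thin strip. Curves that use the same strip run in parallel \emph{lanes}. Inside a disk, lanes are joined by chords. Two curves can then cross only in a disk or at a gate.

\begin{observation}\label{obs:chords}
Suppose that $q$ incoming and $q$ outgoing lanes end on the boundary of a disk. Then the incoming lanes can be joined to the outgoing lanes by pairwise disjoint chords.
\end{observation}

Indeed, some incoming lane is next to an outgoing lane. Join these two and apply induction.

\paragraph{Independent transversals.}
We use the following theorem.

\begin{lemma}[Haxell~\cite{Haxell}]\label{lem:haxell}
Let $X$ be a graph of maximum degree at most $K$, where $K\ge 1$. Let $V_1,\dots,V_q$ be disjoint sets of vertices of $X$, each of size at least $2K$. Then $X$ has an independent set that contains a vertex from every $V_i$.
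\end{lemma}

\section{General Upper Bound}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}. After cutting the edges into a star system, we treat the arcs with a common center as a single-source flow. Such a flow can be drawn without crossings. To keep its paths short, we allow many of them to share a bridge. Two heavily used bridges must not cross, so we confine the flows to a set of arcs no two of which share a gate.

Logarithms are to base $2$. Let
\[
K=k(d+1)^2,\qquad s=2K(K+1),\qquad
\lambda=\bigl\lceil\sqrt{\log\Delta}\,\bigr\rceil,\qquad C=2s(K+1)\lambda .
\]
A block is \emph{large} if it is a root block or has size at least $s$. Otherwise it is \emph{small}.

\begin{description}
\item[Algorithm~1.]
\item[Input.] A drawing $D_0$ of $G$ as in Theorem~\ref{thm:upper}.

\item[Phase~1.] Process the edges in increasing order of their tails. An edge $e$ with tail $v$ and head $u$ is replaced by an arc $e^+$ with center $u$ and an arc $e^-$ with center $v$, as follows.

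The arcs $f^+$ of all edges $f$ with head $v$ are already defined. Traverse $e$ from $u$ until it first crosses one of them, say $f^+$ at the point $p$. Let $e^+$ be the part of $e$ from $u$ to just before $p$. Let $e^-$ closely follow $f^+$ from $v$ to $p$, and then turn to the end of $e^+$. If there is no such crossing, let $e^-$ be a short uncrossed piece of $e$ at $v$, and let $e^+$ be the rest of $e$. In both cases, pull the two ends slightly apart to obtain two terminals.

\item[Phase~2.] Select a set of arcs as in Lemma~\ref{lem:select}. Traverse every arc from its terminal until it first reaches a large block. The node reached is the \emph{port} of the arc, and the traversed part is its \emph{stub}. The stub is a single point if the terminal lies in a large block.

\item[Phase~3.] For every center $u$, form a network from the blocks of $u$ and the bridges of the selected arcs with center $u$. Segments have cost $0$ and unlimited capacity. Bridges have cost $1$ and capacity $C$ in each direction. Find an integral acyclic flow of minimum cost that sends one unit from $u$ to the port of every arc with center $u$.

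Give each unit of flow and each stub its own lanes, and join the lanes as in Lemma~\ref{lem:draw}. Reconnect the two terminals of every edge, delete any loops from the resulting curves, and return the drawing.
\end{description}

We treat the phases in turn.

\begin{lemma}\label{lem:split}
Phase~1 produces a $K$-star system with at most $\Delta$ arcs at each center.
\end{lemma}
\begin{proof}
Each edge at a vertex contributes one arc with that center. An arc $f^+$ is followed by at most $d$ arcs $e^-$, all with the same center as $f^+$. Together they form a thin \emph{ribbon} of at most $d+1$ arcs. An arc $e^-$ that leaves its ribbon near $p$ crosses only arcs of this ribbon there, each at most once. Every other crossing occurs where two ribbons cross.

Suppose that $e^+$ and $g^+$ have different centers and cross. By construction, the tail of one of $e,g$ is not the head of the other. Hence $e$ and $g$ are independent or have the same tail. For a fixed $e$, the first case accounts for at most $k$ crossings, and the second for at most $dk$. Each such crossing involves at most $d+1$ arcs of the other ribbon. Thus every arc has at most $(k+dk)(d+1)=K$ gates, which is (S1).

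Two ribbons with the same center follow adjacent edges, so they cross at most $k$ times. Two arcs of one ribbon cross at most twice. This gives (S2).
\qed
\end{proof}

\begin{lemma}\label{lem:select}
One can select a set of arcs with the following properties.
\begin{enumerate}[label=(\roman*)]
\item No two selected arcs share a gate.
\item Any set $\mathcal B$ of large non-root blocks is met by at least $\frac1{2s}\sum_{B\in\mathcal B}|B|$ selected arcs.
\end{enumerate}
\end{lemma}
\begin{proof}
An arc meets at most $K+1$ blocks. Hence any set $\mathcal B$ of blocks is met by at least $\sum_{B\in\mathcal B}|B|/(K+1)$ arcs. By Hall's theorem, we can assign to every large non-root block $B$ exactly
\[
2K\lfloor |B|/s\rfloor\le |B|/(K+1)
\]
arcs that meet $B$, with no arc assigned twice. Split the arcs assigned to $B$ into $\lfloor|B|/s\rfloor$ groups of size $2K$.

Let $X$ be the graph on the arcs in which two arcs are joined if they share a gate. It has maximum degree at most $K$. By Lemma~\ref{lem:haxell}, we can select one arc from each group so that (i) holds. Every large non-root block $B$ then has $\lfloor|B|/s\rfloor\ge|B|/(2s)$ selected arcs assigned to it. This proves (ii).
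\qed
\end{proof}

Ports lie only in large blocks, and a block $B$ contains at most $|B|$ ports. Lemma~\ref{lem:select}(ii) therefore implies the following.

\begin{observation}\label{obs:ports}
If a set of non-root blocks contains $P$ ports, then it is met by at least $P/(2s)$ selected arcs.
\end{observation}

The next lemma is the main step. It combines the usual optimality conditions for flows with a ball-growing argument. Let
\[
\ell=K\bigl(\lfloor\log_\lambda\Delta\rfloor+1\bigr).
\]

\begin{lemma}\label{lem:flow}
The flows in Phase~3 exist. Every directed path that starts at a center, ends at one of its ports, and follows its flow uses at most $\ell$ bridges.
\end{lemma}
\begin{proof}
Fix a center $u$, and contract each of its blocks to a point. Consider a set of non-root blocks that contains $P$ ports. It is met by at least $P/(2s)$ selected arcs. Each of them starts in the root block, and so enters the set through a bridge of its own. Since $C\ge 2s$, the total capacity entering the set is at least $P$. Hence a feasible flow exists.

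Take an integral flow of minimum cost in the contracted network. It is acyclic because bridges have positive cost. Extend it inside each block along a spanning tree. The result is integral, acyclic, and of minimum cost.

By the optimality conditions for minimum-cost flows~\cite[Chapter~9]{AMO}, there are integer potentials $\pi$ on the blocks, with value $0$ on the root block, such that every bridge of the network between blocks $B$ and $B'$ satisfies:
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item if it carries flow from $B$ to $B'$, then $\pi(B')\ge\pi(B)+1$;
\item if $\pi(B')\ge\pi(B)+2$, then it carries $C$ units from $B$ to $B'$.
\end{enumerate}
For $i\ge1$, let $\mathcal B_i$ be the set of blocks of potential at least $i$, and let $P_i$ be the number of ports in these blocks. By (P1), no flow leaves $\mathcal B_i$. So exactly $P_i$ units enter it. We claim that
\begin{equation}\label{eq:growth}
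P_{i-K}\ge\lambda P_i\qquad\text{for all } i\ge K+1 .
\end{equation}

By Observation~\ref{obs:ports}, at least $P_i/(2s)$ selected arcs meet $\mathcal B_i$. Traversed from $u$, each of them enters all of the $K+1$ nested sets
\[
\mathcal B_{i-K}\supseteq\mathcal B_{i-K+1}\supseteq\dots\supseteq\mathcal B_i .
\]
It has at most $K$ bridges, so one of its bridges enters two of these sets at once. By (P2), this bridge carries $C$ units. Different arcs give different bridges. Hence, for some $j$ with $i-K\le j\le i$, at least $P_i/(2s(K+1))$ such bridges enter $\mathcal B_j$. It follows that
\[
P_{i-K}\ge P_j\ge \frac{C\,P_i}{2s(K+1)}=\lambda P_i ,
\]
which proves~\eqref{eq:growth}.

Since $P_1\le\Delta$, repeated use of~\eqref{eq:growth} gives $P_{\ell+1}<1$. So every port lies in a block of potential at most $\ell$. By (P1), a path that follows the flow to such a block uses at most $\ell$ bridges.
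\qed
\end{proof}

\begin{lemma}\label{lem:draw}
The lanes in Phase~3 can be joined so that every arc is replaced by a \emph{flow path} from its center to its port, followed by its stub, and no two flow paths cross. Each flow path then has at most $K^{O(1)}\ell$ crossings, and each stub has at most $K^{O(1)}\lambda$ crossings.
\end{lemma}
\begin{proof}
Fix a center $u$. As its flow is acyclic, all lanes at $u$ are outgoing, and we join them to $u$ by disjoint segments. A port that is a terminal has degree one, so exactly one unit of flow arrives there and ends. At any other port, we regard the lane of the stub as one more outgoing lane. At all remaining nodes, and at these ports, the numbers of incoming and outgoing lanes now agree, and we join them using Observation~\ref{obs:chords}. Apart from its port, a stub passes through the disks of its nodes along chords of its own.

By acyclicity, the flow lanes form paths that start at $u$ and repeat no node. One of them ends at each port. Flow paths with the same center do not cross by construction. Flow paths with different centers do not cross by Lemma~\ref{lem:select}(i).

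Every crossing therefore involves a stub. The only node of a large block on a stub is its port. No other stub passes through that node, and the chords in its disk are disjoint. So every crossing lies at a gate or in the disk of a node of a small block.

A small block is met by fewer than $s$ arcs. It contains at most $Ks^2/2$ crossings by (S2), at most $2Ks$ ends of bridges by (S1), and at most $s$ terminals. Thus it has at most $\beta:=2Ks^2$ nodes. A flow path enters it through a bridge, so at most $2KsC$ flow paths visit it. At most two stubs pass through any node, and two chords in a disk cross at most once.

Consider a flow path. By Lemma~\ref{lem:flow}, it uses at most $\ell$ bridges and visits at most $\ell$ small blocks. On each bridge it crosses at most one stub. In each small block it has at most $2\beta$ crossings. The total is at most $(2\beta+1)\ell$.

Consider a stub. At each of its at most $K$ gates, it crosses at most $C+1$ lanes. It passes through at most $(K+1)\beta$ nodes of small blocks, and has at most $2KsC+1$ crossings at each. The total is at most $K^{O(1)}\lambda$.
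\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
Every edge in the output of Algorithm~1 is made of two flow paths and two stubs. Deleting loops adds no crossing. By Lemma~\ref{lem:draw}, every edge has at most $K^{O(1)}(\ell+\lambda)$ crossings. Finally, $K=O(k^3)$, $\lambda=O(\sqrt{\log\Delta})$, and $\log_\lambda\Delta\le2\log\Delta/\log\log\Delta$.
\qed
\end{proof}

\section{A Lower Bound for Weakly 2-Plane Drawings}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The graph contains a sequence of cycles through one vertex $u$. If edges at $u$ may cross each other freely, each cycle can pass below most of the graph. Otherwise the cycles are forced to be nested, and the last one must pass above all the others.

Fix $a\ge r\ge1$, and let
\[
L=2r+2,\qquad m_j=a\,(11r)^{L+1-j}\quad(1\le j\le L+1),\qquad M=27rLm_1 .
\]
A \emph{bundle of size $m$} between two vertices consists of $m$ paths of length two, each with a new middle vertex. A bundle of size $M$ is \emph{thick}. The graph $G$ has a vertex $u$ and the following parts.
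\begin{itemize}
\item For $1\le j\le L$, a \emph{wheel} $H_j$ with hub $Z_j$ and rim $N_j,E_j,S_j,W_j$, in this cyclic order. Each of its eight edges is replaced by a thick bundle.
\item For $1\le j\le L$, a thick bundle between $u$ and $S_j$, and a bundle $B_j$ of size $m_j$ between $u$ and $N_j$.
\item For $1\le j<L$, a \emph{link} $Q_j$, which is a path with $m_{j+2}$ edges from $E_j$ to $W_{j+1}$.
\item For $1\le j<L$, a \emph{rope} $R_j$, which is a path with $m_{j+1}$ edges from $N_j$ to $E_L$.
\end{itemize}
All interior vertices of links and ropes are new. The graph has $O(LM)$ vertices, which is at most $a\cdot r^{2r}2^{O(r)}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\coordinate (u) at (4.5,-3);
\foreach \x/\j in {0/1,3/2,6/3,9/4}{
  \draw[very thick,fill=black!12] (\x-0.5,0)--(\x,0.5)--(\x+0.5,0)--(\x,-0.5)--cycle;
  \node at (\x,0) {\scriptsize $H_{\j}$};
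  \draw[very thick] (u)--(\x,-0.5);}
\foreach \x/\j in {0/1,3/2,6/3}{
  \draw (\x+0.5,0)--(\x+2.5,0);
  \node at (\x+2.05,0.22) {\scriptsize $Q_{\j}$};}
\draw[blue,thick,rounded corners] (u)--(-1,-0.8)--(-1,0.8)--(0,0.5);
\draw[blue,thick,rounded corners] (u)--(-1.5,-1.4)--(-1.5,1.5)--(0.8,1.5)--(3,0.5);
\draw[blue,thick,rounded corners] (u)--(1.5,-0.3)--(1.5,1.9)--(3.8,1.9)--(6,0.5);
\draw[blue,thick,rounded corners] (u)--(4.5,1.9)--(6.8,1.9)--(9,0.5);
\draw[dashed] (0,0.5)--(0,3)--(10.6,3)--(10.6,0.3)--(9.5,0);
\draw[dashed] (3,0.5)--(3,2.7)--(10.2,2.7)--(10.2,0.5)--(9.5,0);
\draw[dashed] (6,0.5)--(6,2.4)--(9.8,2.4)--(9.8,0.7)--(9.5,0);
\node[blue] at (-0.6,1.0) {\scriptsize $B_1$};
\node[blue] at (-0.8,1.75) {\scriptsize $B_2$};
\node[blue] at (2.2,2.15) {\scriptsize $B_3$};
\node[blue] at (5.2,2.15) {\scriptsize $B_4$};
\fill (u) circle (2pt) node[below] {$u$};
\end{tikzpicture}
\caption{The weakly $2$-plane drawing for $L=4$. Ropes are dashed.}
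\label{fig:lower}
\end{figure}

\begin{lemma}\label{lem:drawing}
$G$ has a weakly $2$-plane drawing in which any two edges cross at most once.
\end{lemma}
\begin{proof}
See Fig.~\ref{fig:lower}. Place the wheels from left to right, with $N_j,E_j,S_j,W_j$ at the four compass points of $H_j$. Draw the links horizontally, place $u$ below the wheels, and draw all thick bundles without crossings. Each rope rises from $N_j$, runs to the right high above the wheels, and descends to $E_L$. The ropes do not cross each other.

Draw the paths of each bundle $B_j$ in parallel, with their middle vertices next to $N_j$. The bundle $B_1$ goes around the left side of $H_1$ to $N_1$. The bundle $B_2$ goes around $B_1$, passes above $H_1$, and ends at $N_2$. For $j\ge3$, the bundle $B_j$ rises through $Q_{j-2}$, crosses $B_{j-1}$, passes above $H_{j-1}$, and ends at $N_j$.

Thus $B_j$ crosses $Q_{j-2}$ if $j\ge3$, and $R_{j-1}$ if $j\ge2$. Each of these two paths has $m_j$ edges. Place their vertices so that each of their edges is crossed by exactly one path of $B_j$. All other crossings are between $B_j$ and $B_{j-1}$. They involve two edges at $u$, and each such pair crosses once.
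\qed
\end{proof}

For the rest of this section, suppose that $G$ has a drawing $D$ in which every edge crosses at most $r$ independent edges and at most $a$ edges altogether. We derive a contradiction.

\begin{lemma}\label{lem:choose}
One can choose a path from every bundle so that, in $D$,
\begin{enumerate}[label=(\roman*)]
\item no two chosen paths cross;
\item the path $b_j$ chosen from $B_j$ crosses neither $Q_{j-1}$ nor $Q_j$, where these exist;
\item the paths chosen from thick bundles cross no link and no rope.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $b_L,b_{L-1},\dots,b_1$ in this order. The links $Q_{j-1}$ and $Q_j$ together have at most $2m_{j+1}$ edges, all independent of the edges of $B_j$. They cross at most $2rm_{j+1}$ paths of $B_j$. The paths chosen earlier have at most $2L$ edges, so they cross at most $2La\le(4r+4)m_{j+1}$ paths of $B_j$. At most $10rm_{j+1}<m_j$ paths are excluded, and we take $b_j$ among the others.

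Then treat the $9L$ thick bundles one at a time. The links and ropes have at most $2Lm_1$ edges. Except for at most $4L$ end edges, these are independent of all edges in bundles. The paths chosen earlier have at most $20L$ edges. Hence at most
\[
2rLm_1+24La\le26rLm_1<M
\]
paths of a thick bundle are excluded.
\qed
\end{proof}

The two edges of a chosen path may cross each other. We replace each chosen path by a Jordan arc that is contained in it and has the same ends. By Lemma~\ref{lem:choose}(i), these arcs form a plane graph on $u$ and the vertices $Z_j,N_j,E_j,S_j,W_j$. Let $\Gamma_j$ be the cycle $u,S_j,Z_j,N_j,u$ of this plane graph. Its last arc lies in $b_j$. Any two of these cycles meet only at $u$.

\begin{lemma}\label{lem:sides}
The vertices $W_j$ and $E_j$ lie on different sides of $\Gamma_j$.
\end{lemma}
\begin{proof}
Each of $W_j$ and $E_j$ is joined to $S_j$, $Z_j$, and $N_j$ by arcs that do not cross $\Gamma_j$. Suppose that both lie on the same side. Place a new vertex on the other side, and join it to $S_j$, $Z_j$, and $N_j$ within that side. This gives a plane drawing of $K_{3,3}$, which is impossible.
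\qed
\end{proof}

Let $\Omega_j$ be the open side of $\Gamma_j$ that contains $W_j$.

\begin{lemma}\label{lem:nested}
For $1\le j<L$, we have $\Omega_j\cup(\Gamma_j\setminus\{u\})\subseteq\Omega_{j+1}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:choose}, the link $Q_j$ is disjoint from both $\Gamma_j$ and $\Gamma_{j+1}$.

Follow $Q_j$ from $E_j$ to $W_{j+1}$, and then the chosen arc to $Z_{j+1}$. This curve avoids $\Gamma_j$. So the connected set $\Gamma_{j+1}\setminus\{u\}$ lies on the same side of $\Gamma_j$ as $E_j$. By Lemma~\ref{lem:sides}, $\Omega_j$ is disjoint from $\Gamma_{j+1}$.

Consequently, the connected set $\Omega_j\cup(\Gamma_j\setminus\{u\})$ lies on one side of $\Gamma_{j+1}$. It contains $Z_j$. The chosen arc from $Z_j$ to $E_j$, followed by $Q_j$, leads to $W_{j+1}$ and avoids $\Gamma_{j+1}$. Hence this side is $\Omega_{j+1}$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
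Part (i) is Lemma~\ref{lem:drawing}. For (ii), assume that the drawing $D$ exists. By Lemma~\ref{lem:nested}, the vertices $N_1,\dots,N_{L-1}$ all lie in $\Omega_L$. By Lemma~\ref{lem:sides}, $E_L$ lies on the other side of $\Gamma_L$. So each of the $L-1$ ropes meets $\Gamma_L$.

A rope contains no vertex of the four chosen paths that form $\Gamma_L$, and it crosses no path chosen from a thick bundle. It must therefore cross $b_L$. The ropes are edge-disjoint, and their edges are independent of the two edges of $b_L$. Since $L-1=2r+1$, one of these two edges crosses more than $r$ independent edges. This contradicts the choice of $D$.
\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMO} R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin. \emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall, 1993.

\bibitem{Hanani} C. Chojnacki (H. Hanani). \"Uber wesentlich unpl\"attbare Kurven im dreidimensionalen Raume. \emph{Fund. Math.} 23:135--142, 1934.

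\bibitem{FPS} J. Fox, J. Pach, and A. Suk. From local pair-crossing number to local crossing number. In \emph{Proc. GD 2025}, LIPIcs 357, article 31, 2025.

\bibitem{FPSS} R. Fulek, M.~J. Pelsmajer, M. Schaefer, and D. \v{S}tefankovi\v{c}. Adjacent crossings do matter. \emph{J. Graph Algorithms Appl.} 16(3):759--782, 2012.

\bibitem{GB} A. Grigoriev and H.~L. Bodlaender. Algorithms for graphs embeddable with few crossings per edge. \emph{Algorithmica} 49(1):1--11, 2007.

\bibitem{Haxell} P.~E. Haxell. A note on vertex list colouring. \emph{Combin. Probab. Comput.} 10(4):345--347, 2001.

\bibitem{HK} P. Hlin\v{e}n\'y and L. K\"odm\"on. Note on min-$k$-planar drawings of graphs. In \emph{Proc. GD 2024}, LIPIcs 320, 2024.

\bibitem{HLRT} M. Hoffmann, C.-H. Liu, M.~M. Reddy, and C.~D. T\'oth. Simple topological drawings of $k$-planar graphs. In \emph{Proc. GD 2020}. arXiv:2008.10794.

\bibitem{PRTT} J. Pach, R. Radoi\v{c}i\'c, G. Tardos, and G. T\'oth. Improving the crossing lemma by finding more crossings in sparse graphs. \emph{Discrete Comput. Geom.} 36(4):527--552, 2006.

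\bibitem{PT} J. Pach and G. T\'oth. Thirteen problems on crossing numbers. \emph{Geombinatorics} 9(4):194--207, 2000.

\bibitem{Survey} M. Schaefer. The graph crossing number and its variants: a survey. \emph{Electron. J. Combin.}, Dynamic Survey DS21.

\bibitem{SS} M. Schaefer and D. \v{S}tefankovi\v{c}. Crossing numbers of complete graphs: the independent odd crossing number. arXiv:2611.21516, 2026.

\bibitem{Tutte} W.~T. Tutte. Toward a theory of crossing numbers. \emph{J. Combin. Theory} 8:45--53, 1970.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:order}}

\begin{proof}
Every edge crosses at most $k$ independent edges. So we can color the edges greedily with $k+1$ colors such that no two independent edges of the same color cross. By the Hanani--Tutte theorem~\cite{Hanani,Tutte}, a graph is planar if it has a drawing in which any two independent edges cross an even number of times. Hence each color class is planar.

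It follows that every subgraph with $p$ vertices has at most $3(k+1)p$ edges, and so has a vertex of degree at most $6(k+1)$. Repeatedly delete such a vertex, and list the vertices in the order of deletion.
\qed
\end{proof}

\section{Remarks}

\noindent\textbf{(1)} Algorithm~1 need not return a simple drawing. Applying the theorem of~\cite{HLRT} to its output gives, for fixed $k$, a simple drawing with $n^{O(1/\log\log n)}$ crossings per edge. The lower bound in Corollary~\ref{cor:tight} holds for all drawings, and hence for simple ones.

\medskip
\noindent\textbf{(2)} Theorem~\ref{thm:upper} assumes that two adjacent edges cross a bounded number of times. This assumption is used only in Lemma~\ref{lem:split}. We do not know whether the theorem holds without it.

\medskip
\noindent\textbf{(3)} Graphs with a weakly $0$-plane drawing are planar. By Theorem~\ref{thm:lower}, graphs with a weakly $2$-plane drawing have unbounded local crossing number. We leave open whether the local crossing number is bounded for graphs with a weakly $1$-plane drawing.

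\end{document}
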